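# A central limit theorem for Glimm's random choice scheme

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the asymptotic distribution of the error of Glimm's scheme with random sampling, for a scalar conservation law with convex flux and arbitrary initial data of bounded variation. Divided by the square root of the mesh, the error converges to a Gaussian random measure carried by the derivative of the entropy solution. Each shock contributes an atom whose variance depends on all the waves it has absorbed. When one random number is used per time level, we also obtain the limit law and the exact asymptotic mean of the $L^1$ error. In particular, the square root rate is then attained by every nonconstant solution.

*Keywords:* central limit theorem, entropy solution, Glimm scheme, Kiefer process, shock waves

## 1 Introduction

The random choice scheme of Glimm (1965) is one of the basic constructions in the theory of hyperbolic conservation laws. It solves Riemann problems exactly over one time step and returns to the grid by evaluating the result at a random point of each cell. Chorin (1976) made it a numerical method, using one random number for all cells of a time level. Liu (1977) showed that any equidistributed sequence may replace the random numbers. The scheme keeps shocks sharp, but it conserves mass only on average and puts waves at slightly wrong positions.

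The size of this error has been studied for forty years. Hoff and Smoller (1985) gave bounds for convex scalar laws. Lucier (1985) proved that the expected $L^1$ error for a scalar law with data of bounded variation is $O(\sqrt h)$, where $h$ is the mesh. For systems and a suitable deterministic sequence, Bressan and Marson (1998) obtained the rate $o(\sqrt h\,|\log h|)$. Nessyahu and Tadmor (1992) proved estimates in weaker norms, and Laforest (2008) gave a posteriori bounds.

These results are upper bounds. They do not give the distribution of the error, its leading constant, or the set of solutions for which the order $\sqrt h$ is attained. For a single Riemann problem such questions reduce to sums of independent variables. To our knowledge they have remained open for general solutions, in which shocks form, merge and absorb other waves, and may be dense. Fluctuation theorems beyond shock formation are known for the asymmetric exclusion process (Ferrari and Fontes, 1994; Rezakhanlou, 2002), but there the leading randomness comes from the initial configuration. In Glimm's scheme it is created at every step, in a way that depends on the current numerical solution.

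We answer these questions for convex scalar laws, with no condition on the data beyond bounded variation. We prove a central limit theorem both for cellwise independent sampling and for Chorin's common sampling, and the two limits differ. For common sampling we also show that the error has no hidden small scale oscillations, which turns Lucier's bound into an exact asymptotic formula. Nonconvex fluxes and systems are not covered.

The proofs use several established tools. We test the error against solutions of a backward transport equation, as in Tadmor (1991); these are the reversible solutions of Bouchut and James (1998). The doubling estimate comes from Kuznetsov (1976) and was applied to Glimm's scheme by Lucier. Following individual waves goes back to Glimm and Lax (1970) and Liu (1977). Two further steps are needed. The entropy balance shows that numerical shocks are asymptotically single jumps, which identifies the variance. A local doubling estimate in a randomly moving frame gives the $L^1$ limit.

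Section 2 introduces the scheme and treats Riemann data. Section 3 contains the central limit theorem, and Section 4 the result on the $L^1$ error together with an example. All proofs are in the Appendix.

## 2 The baseline case: Riemann data

Let $u$ be the entropy solution of
$$u_t+f(u)_x=0,\qquad u(0,\cdot)=u_0 .$$
The following hypothesis is in force throughout.

**Assumption 2.1.** The function $u_0$ has finite total variation $V$ and takes values in a compact interval $\mathcal U$. The flux is $C^2$ on $\mathcal U$, with $f''\ge c>0$ and $0<f'<1$.

The bounds on $f'$ only normalize the Courant condition. The usual staggered scheme with $|f'|<\Delta x/\Delta t$ takes the form below in the variables $x+t\Delta x/\Delta t$ and $2t\Delta x/\Delta t$, with $h=2\Delta x$.

Put $t_n=nh$ and $x_j=jh$. Let $R(\theta;a,b)$ be the value at $x/t=\theta$ of the Riemann solution with left state $a$ and right state $b$. Starting from the averages $u_j^0$ of $u_0$ over the cells $[x_j,x_{j+1})$, the scheme is
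$$u_j^{n+1}=R(\theta_j^n;u_{j-1}^n,u_j^n).$$
The $\theta_j^n$ are uniform on $(0,1)$ and follow one of two rules:

* **(C)** common sampling: $\theta^n_j=\theta^n$, and the $\theta^n$ are independent;
* **(I)** independent sampling: all $\theta_j^n$ are independent.

We write $u^n$ for the step function with values $u_j^n$, and set
$$u_h(t)=u^{\lfloor t/h\rfloor},\qquad e_h(t)=u_h(t)-u(t).$$

Let $W$ be a Gaussian white noise on $(0,\infty)\times(0,1)$, and define
$$\beta_\lambda(\theta)=1_{\{\theta<\lambda\}}-\lambda,\qquad \mathbb B(T,\lambda)=\int_0^T\!\!\int_0^1\beta_\lambda(\theta)\,W(ds,d\theta).$$
This is the Kiefer process, with covariance $(T\wedge T')(\lambda\wedge\lambda'-\lambda\lambda')$. We take its continuous version.

**Example 2.2.** Let $u_0$ jump at the origin from $a$ down to $b$, and let $\sigma$ be the shock speed. The numerical shock advances one cell with probability $\sigma$ at each step. Under either rule, $h^{-1/2}e_h(T)$ therefore converges to a point mass of size $(a-b)\mathbb B(T,\sigma)$ at $\sigma T$. □

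**Example 2.3.** Let $a<b$ and use rule (C). The point where $u^n$ passes the level $v$ advances one cell when $\theta^n<f'(v)$. Donsker's theorem for the empirical process shows that $h^{-1/2}\|e_h(T)\|_{L^1}$ converges in law to $\int_a^b|\mathbb B(T,f'(v))|\,dv$. □

## 3 Asymptotics for general initial data

In general the waves interact, and their speeds in the scheme are random. To describe the limit we need some notation for the exact solution.

Let $J_t$ be the set of jumps of $u(t)$, and write $[u]=u(t,x+)-u(t,x-)$. Let $Du(t)$ be the spatial derivative, a finite measure, and $\widetilde Du(t)$ its nonatomic part. The wave speed $\lambda(t,x)$ is $f'(u(t,x))$ for $x\notin J_t$ and $[f(u)]/[u]$ for $x\in J_t$. For $0\le s\le T$ put
$$y_\pm(s;T,x)=x-(T-s)f'(u(T,x\pm)),\qquad \Gamma_s(T,x)=[y_-(s;T,x),\,y_+(s;T,x)].$$
The interval $\Gamma_s(T,x)$ contains the waves present at time $s$ that arrive at $x$ at time $T$.

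Under rule (C), define for $x\in J_T$
$$g_{T,x}(s,\theta)=\int_{\Gamma_s(T,x)}\beta_{\lambda(s,y)}(\theta)\,Du(s,dy),\qquad m_{T,x}=-\int_0^T\!\!\int_0^1 g_{T,x}\,dW,$$
and set
$$\mu_T=-\mathbb B\big(T,f'(u(T,\cdot))\big)\,\widetilde Du(T)+\sum_{x\in J_T}m_{T,x}\,\delta_x .\tag{3.1}$$

Under rule (I), let $(m_{T,x})$ instead be a centred Gaussian family with
$$\operatorname{Cov}(m_{T,x},m_{T',x'})=\int_0^{T\wedge T'}\sum_{y\in J_s\cap\Gamma_s(T,x)\cap\Gamma_s(T',x')}\big([u]^2\lambda(1-\lambda)\big)(s,y)\,ds,$$
and set
$$\mu_T=\sum_{x\in J_T}m_{T,x}\,\delta_x .\tag{3.2}$$

**Theorem 3.1.** *Let Assumption 2.1 hold, and use rule (C) or (I). Then $\mu_T$ is a finite signed measure with $\mathbb E|\mu_T|(\mathbb R)<\infty$. For all $T_1,\dots,T_k>0$ and all bounded continuous functions $\varphi_1,\dots,\varphi_k$,*
$$\Big(h^{-1/2}\int\varphi_i(x)\,e_h(T_i,x)\,dx\Big)_{i\le k}\longrightarrow\big(\mu_{T_i}(\varphi_i)\big)_{i\le k}\qquad(h\to0)$$
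*in law, with convergence of all moments.*

**Remark 3.2.** In both cases $\mu_T=-\xi_T\,Du(T)$ for a Gaussian function $\xi_T$. To first order, the scheme thus displaces the wave at $x$ by $\sqrt h\,\xi_T(x)$. Under rule (I) only shocks are displaced at this order, and distinct shocks of $u(T)$ are displaced independently. Under rule (C) all waves are coupled through the same noise. The choice $\varphi\equiv1$ gives the limit law of the mass gained or lost by the scheme. □

## 4 Asymptotics for the $L^1$ error

Theorem 3.1 does not determine the $L^1$ error, because smooth test functions do not see fine oscillations of $e_h$. We now exclude such oscillations under rule (C).

Call $T>0$ *regular* if, for every $x$, the Hopf–Lax formula (A.2) with $s=0$ has at most two minimizers. This rules out, for instance, a collision of two shocks exactly at time $T$.

**Theorem 4.1.** *Let Assumption 2.1 hold, and use rule (C). All but countably many $T>0$ are regular. For every regular $T$,*
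$$h^{-1/2}\|e_h(T)\|_{L^1}\longrightarrow|\mu_T|(\mathbb R)$$
*in law, with convergence of all moments. In particular,*
$$\lim_{h\to0}\frac{\mathbb E\|e_h(T)\|_{L^1}}{\sqrt h}=\sqrt{\frac2\pi}\left(\int\sqrt{Tf'(u)(1-f'(u))}\;d|\widetilde Du(T)|+\sum_{x\in J_T}\|g_{T,x}\|_{L^2((0,T)\times(0,1))}\right),\tag{4.1}$$
*where $u=u(T,\cdot)$ in the integral.*

**Corollary 4.2.** *Under rule (C), if $u_0$ is not constant, then $\liminf_{h\to0}h^{-1/2}\,\mathbb E\|e_h(T)\|_{L^1}>0$ for every $T>0$.*

**Example 4.3.** Let $u_0$ take three values $a>b>d$, with both jumps at grid points. The two shocks have speeds $\sigma_1>\sigma_2$ and merge at a time $t_*$ into a shock of speed $\sigma$. For $T>t_*$ the measure $\mu_T$ is a single atom. Under rule (C) its variance is
$$t_*\Big\{(a-b)^2\sigma_1(1-\sigma_1)+(b-d)^2\sigma_2(1-\sigma_2)+2(a-b)(b-d)\sigma_2(1-\sigma_1)\Big\}+(T-t_*)(a-d)^2\sigma(1-\sigma).$$
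Under rule (I) the mixed term is absent.

The example also shows that Theorem 4.1 needs its exceptional times. Until they meet, the numerical shocks are random walks whose distance never increases. At $T=t_*$ their rescaled displacements converge to the nondegenerate pair $(\mathbb B(t_*,\sigma_1),\mathbb B(t_*,\sigma_2))$. When the first is negative and the second positive, the shocks have not met, and $e_h$ has positive and negative parts of mass of order $\sqrt h$. These cancel in $\mu_{t_*}$ but not in the $L^1$ norm. □

# Appendix

## A Preliminaries and some notation

We write $\|\cdot\|_1$ for the $L^1(\mathbb R)$ norm and $K$ for constants independent of $h$. The $\sigma$-field $\mathcal F_n$ is generated by the $\theta_j^k$ with $k<n$.

We use the following classical facts; see Dafermos (2016, Chapters 6 and 11) and Evans (2010, Sections 3.3 and 3.4).

**(H1)** The entropy semigroup $\mathcal E_t$ is an $L^1$ contraction, does not increase total variation, and satisfies $\|\mathcal E_tv-v\|_1\le t\,\mathrm{TV}(v)$. For entropy solutions $v,w$ and a compactly supported Lipschitz function $\chi\ge0$,
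$$\Big[\int\chi|v-w|\,dx\Big]_{t=s}^{t=s'}\le\int_s^{s'}\!\!\int\Big(\chi_t|v-w|+\chi_x\operatorname{sgn}(v-w)(f(v)-f(w))\Big)dx\,dt.\tag{A.1}$$

**(H2)** Extend $f$ to a uniformly convex function on $\mathbb R$, with Legendre transform $f^*$. If $U_s$ is a primitive of $u(s)$ and $s<T$, then
$$x\mapsto\min_y\Big\{U_s(y)+(T-s)f^*\Big(\frac{x-y}{T-s}\Big)\Big\}\tag{A.2}$$
is a primitive of $u(T)$. The smallest and largest minimizers are $y_\mp(s;T,x)$, and minimizers are nondecreasing in $x$. For $0<s<T$, the minimizers are the positions at time $s$ of the segments joining $(0,z)$ to $(T,x)$, where $z$ is a minimizer for $s=0$. At such a point $(s,y)$, the foot $z$ is the only minimizer. Hence $u(s)$ is continuous at $y$, and $f'(u(s,y))$ is the speed of the segment.

**(H3)** Oleinik's inequality holds: $f'(u(t,x'\pm))-f'(u(t,x\pm))\le(x'-x)/t$ for $x<x'$, and $u(t,x+)\le u(t,x-)$.

**(H4)** For $a>b$ let $d(a,b)$ be the area between the graph of $f$ and its chord over $[b,a]$. For $a\le b$ put $d(a,b)=0$. If $F'(v)=vf'(v)$, then
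$$(u^2/2)_t+F(u)_x=-\sum_{y\in J_t}d(u(t,y-),u(t,y+))\,\delta_y\,dt .$$

Let $\tilde u_h(t)=\mathcal E_{t-t_n}u^n$ for $t_n\le t<t_{n+1}$. Its left limit $\mathcal E_hu^n$ at time $t_{n+1}$ equals $R((x-x_j)/h;u^n_{j-1},u^n_j)$ on the $j$th cell. Thus $u^{n+1}$ is obtained by evaluating $\mathcal E_hu^n$ at a uniform point of each cell. It follows that $\mathrm{TV}(u^n)\le V$, and that $\|e_h(0)\|_1$, $\|u^{n+1}-u^n\|_1$ and $\|\tilde u_h(t)-u_h(t)\|_1$ are at most $hV$.

### Test functions

For $0<s\le T$ and $x<x'$, (H3) gives
$$y_-(s;T,x')-y_+(s;T,x)\ge (x'-x)\,s/T .$$
The intervals $\Gamma_s(T,x)$ cover $\mathbb R$. Therefore each $y$ lies in exactly one of them, say for $x=X_{s,T}(y)$, and $X_{s,T}$ is nondecreasing and $(T/s)$-Lipschitz.

Let $\mathcal S_T$ be the complement in $(0,T)\times\mathbb R$ of the open triangles $\{y_-(s;T,x)<y<y_+(s;T,x)\}$, $x\in J_T$. This set is relatively closed. Each of its points lies on a segment $s\mapsto y_\pm(s;T,x)$, so $u(s)$ is continuous at $y$ whenever $(s,y)\in\mathcal S_T$. In particular,
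$$X_{s,T}(J_s)\subset J_T.\tag{A.3}$$

For a compactly supported Lipschitz function $\varphi$, put
$$\chi(s,y)=\varphi(X_{s,T}(y)).\tag{A.4}$$
The endpoints of $\Gamma_s(T,x)$ move at speeds in $(0,1)$. Hence $\chi$ has bounded support and is $(K/\delta)$-Lipschitz in both variables on $\{s\ge\delta\}$. It is constant on each triangle and along each segment $y_\pm$. Consequently,
$$\chi_s+f'(u)\chi_y=0\ \text{ a.e.},\qquad \chi_y=0\ \text{ off }\mathcal S_T.\tag{A.5}$$

### A doubling estimate in a moving frame

Fix $n_0<N$ and $\lambda\in[0,1)$, with $\lambda=0$ under rule (I). Define
$$Y_n=h\sum_{k=n_0}^{n-1}\beta_\lambda(\theta^k),\qquad w(t,x)=\tilde u_h(t,x+Y_n)\quad(t_n\le t<t_{n+1}),$$
where $Y_n=0$ if $\lambda=0$. Put
$$\ell_j^n=\Big|\int_{u_{j-1}^n}^{u_j^n}|f'(v)-\lambda|\,dv\Big| .$$
For $\eta\ge h$, let $\kappa$ be a smooth probability density on $[-\eta,\eta]$ with $\|\kappa'\|_1\le K/\eta$. Write $u^z(t,x)=u(t,x-z)$, and let $Q_z$ be the integrand on the right of (A.1) for the pair $(w,u^z)$.

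**Lemma A.1.** *Let $\chi\ge0$ be identically one, or compactly supported, on $[t_{n_0},t_N]\times\mathbb R$, with Lipschitz constant $L$. Then*
$$\begin{aligned}\mathbb E\int\chi|w-u|(t_N)\,dx\le{}&\mathbb E\int\chi|e_h|(t_{n_0})\,dx+\mathbb E\int_{t_{n_0}}^{t_N}\!\!\iint\kappa(z)Q_z\,dz\,dx\,dt+\eta\sum_{t\in\{t_{n_0},t_N\}}\int\chi(t)\,d|Du(t)|\\&+\frac{Kh^2}{\eta}\,\mathbb E\sum_{n=n_0}^{N-1}\sum_j\chi(t_n,x_j-Y_n)\,\ell_j^n+KLV(\eta^2+ht_N).\end{aligned}$$

*Proof.* Let $\Lambda(t)=\iint\kappa(z)\chi|w-u^z|\,dz\,dx$. It differs from $\int\chi|w-u|\,dx$ by at most $\eta\int\chi\,d|Du(t)|+KLV\eta^2$. Between grid times, its increase is bounded by (A.1), or by the contraction property if $\chi\equiv1$. It remains to bound its expected jump at $t_{n+1}$.

Let $w^-=w(t_{n+1}-)$ and $\bar w=w(t_n,\cdot-\lambda h)$. Both $\bar w$ and $w(t_{n+1})$ are constant on the cells of the $\mathcal F_n$-measurable grid $h\mathbb Z-Y_n+\lambda h$. On each such cell, $w(t_{n+1})$ is the value of $w^-$ at the relative position $\theta^n_j-\lambda \bmod 1$. Given $\mathcal F_n$, this position is uniform.

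Put $\Phi(x,a)=\chi(t_{n+1},x)\int\kappa(z)|a-u^z(t_{n+1},x)|\,dz$. The conditional expectation of the jump of $\Lambda$ on a cell $Z$ is
$$\frac1h\int_Z\int_Z\big[\Phi(x,w^-(x'))-\Phi(x',w^-(x'))\big]\,dx\,dx'.$$
The same expression vanishes if $w^-$ is replaced by the constant $\bar w$. For $x,x'\in Z$,
$$|\Phi(x,a)-\Phi(x,b)-\Phi(x',a)+\Phi(x',b)|\le h|a-b|\big(K\chi(t_{n+1},x')/\eta+L\big).$$
The expected jump is therefore at most $h\int|w^--\bar w|\,(K\chi/\eta+L)\,dx'$.

On $[x_j-Y_n,x_{j+1}-Y_n)$, the function $w^-$ is a Riemann solution, while $\bar w$ is the same jump moved at speed $\lambda$. Integrating over levels shows that $|w^--\bar w|$ has integral at most $h\ell_j^n$ there. For a shock, this uses that its speed is the mean of $f'$ over the jump. On the same interval, $\chi(t_{n+1},\cdot)\le\chi(t_n,x_j-Y_n)+2Lh$. Summing over $j$ and $n$, with $\sum_j\ell_j^n\le V$ and $h\le\eta$, proves the lemma. □

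The case $p=1$ of the next lemma is Lucier's estimate.

**Lemma A.2.** *For $p\ge1$ and $0\le\tau\le T$,*
$$\big(\mathbb E\|e_h(T)\|_1^p\big)^{1/p}\le K_pV\sqrt{h(T+h)},\tag{A.6}$$
$$\mathbb E\|u_h(T)-\mathcal E_{T-\tau}u_h(\tau)\|_1\le KV\sqrt{h(T-\tau+h)},\tag{A.7}$$
$$\lim_{r\to\infty}\limsup_{h\to0}h^{-1/2}\,\mathbb E\int_{|x|>r}|e_h(T)|\,dx=0.\tag{A.8}$$

*Proof.* For $p=1$, apply Lemma A.1 with $\chi\equiv1$, $\lambda=0$ and $\eta=\sqrt{h(T+h)}$. Applying this bound conditionally, with data $u_h(\tau)$, gives (A.7).

By finite speed of propagation, $e_h(T)$ on $\{x>r+T+2h\}$ is unchanged if $u_0$ is replaced by $u_0(r+)$ on $(-\infty,r]$. The total variation of the new data tends to zero as $r\to\infty$. The left tail is analogous, and (A.8) follows.

Two runs of the scheme with the same random numbers satisfy
$$\mathbb E\big[\|u^{n+1}-\hat u^{n+1}\|_1\,\big|\,\mathcal F_n\big]=\|\mathcal E_hu^n-\mathcal E_h\hat u^n\|_1\le\|u^n-\hat u^n\|_1 .$$
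So $\mathbb E[\|e_h(T)\|_1\,|\,\mathcal F_n]$ is a 1-Lipschitz function of $u^n$. The increments of this martingale are thus bounded by $2hV$, and Azuma's inequality gives (A.6) for all $p$. □

### Pointwise control of the scheme

**Lemma A.3.** *Fix $\varepsilon>0$ and $0<\delta<T$. With probability at least $1-Ke^{-1/(Kh)}$,*
$$u_l^n-u_i^n\le\varepsilon\quad\text{whenever }\ \delta\le t_n\le T\ \text{ and }\ 0<(l-i)h\le c\delta\varepsilon/8.\tag{A.9}$$

*Proof.* Say that $u^n$ has a $v$-upcrossing at $k$ if $u_{k-1}^n\le v<u_k^n$. In that case $u_k^{n+1}\le v$ exactly when $\theta_k^n\le f'(v)$.

Suppose that $u^{n+1}$ has a $v$-upcrossing at $k$, and recall that $u_j^{n+1}$ lies between $u_{j-1}^n$ and $u_j^n$. If $u_{k-1}^n\le v$, then $u^n$ has a $v$-upcrossing at $k$ and $\theta_k^n>f'(v)$. Otherwise it has one at $k-1$ and $\theta_{k-1}^n\le f'(v)$. Every upcrossing therefore traces back to time zero through upcrossings $k_m$ satisfying
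$$k_{m+1}=k_m+1\{\theta^m_{k_m}\le f'(v)\}.$$
For a given $k_0$, this recursion defines a Bernoulli random walk with drift $f'(v)$, under either rule.

Let $v<v'$. If a $v'$-upcrossing $k'_m$ lies strictly to the left of a $v$-upcrossing $k_m$, then $k_m\ge k'_m+2$, so $k'_{m+1}<k_{m+1}$. Hence, along traced upcrossings, $k_n\le k_n'$ implies $k_0\le k_0'$.

Cover $\mathcal U$ by consecutive intervals of length $\varepsilon/4$. In each, choose a level with at most $4V/\varepsilon$ upcrossings by $u^0$. This is possible because the number of upcrossings has integral at most $V$. Only boundedly many walks start from these upcrossings. By Hoeffding's maximal inequality, with the stated probability they all satisfy
$$|h(k_n-k_0)-t_nf'(v)|\le c\delta\varepsilon/16\qquad(t_n\le T).$$

If $i<l$ and $u_l^n-u_i^n>\varepsilon$, there are chosen levels $v,v'\in(u_i^n,u_l^n)$ with $v'-v\ge\varepsilon/4$. Their first upcrossings after $i$ satisfy $i<k_n\le k'_n\le l$. For $t_n\ge\delta$ we conclude that
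$$(l-i)h>(k_n'-k_n)h\ge c\delta\varepsilon/4-c\delta\varepsilon/8 .\qquad\square$$

Realize the schemes for all $h$ on one probability space. Call a sequence $h=h_k$ *fast* if $h_k\le1/k$. Every null sequence has a fast subsequence, so convergence in probability may be checked along fast sequences.

Along a fast sequence, the Borel–Cantelli lemma gives two almost sure statements. First, $\|e_h(t)\|_1\to0$ locally uniformly in $t$, by (A.6) at rational times and Lipschitz continuity in time. Second, (A.9) eventually holds for all rational $\varepsilon,\delta,T$. These imply the following property.

**(U)** If $(s_h,y_h)\to(s,y)$ with $s>0$, then all limit points of $u_h(s_h,y_h)$, $\tilde u_h(s_h,y_h)$ and $u(s_h,y_h\pm)$ lie in $[u(s,y+),u(s,y-)]$.

Indeed, for small fixed $\rho$, (A.9) bounds $u_h(s_h,y_h)$ by $\varepsilon$ plus the average of $u_h(s_h)$ over $[y_h-\rho,y_h]$. This average converges to that of $u(s)$ over $[y-\rho,y]$. Letting $\rho$ and then $\varepsilon$ tend to zero gives the upper bound, and the lower bound is symmetric. The values of $\tilde u_h$ lie between neighbouring values of $u_h$. For $u$, use (H3) in place of (A.9).

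Now let $\mathcal C\subset\mathcal S_T$ be compact, and let $\rho_h\to0$ in probability. By (U) and compactness,
$$\omega_h=\sup_{(s,y)\in\mathcal C,\ |y'-y|\le\rho_h}\big(|\tilde u_h(s,y')-u(s,y)|+|u(s,y')-u(s,y)|\big)\longrightarrow0\tag{A.10}$$
in probability. Since $\omega_h$ is bounded, it also tends to zero in $L^2$.

## B Proof of Theorem 3.1

Define the centred sampling error
$$r(\theta;a,b)=R(\theta;a,b)-\int_0^1R(\vartheta;a,b)\,d\vartheta ,$$
and let $G_\theta$ be a primitive of $v\mapsto\beta_{f'(v)}(\theta)$. The explicit Riemann solution gives
$$r(\theta;a,b)=G_\theta(a)-G_\theta(b)+q(\theta;a,b).\tag{B.1}$$
Here $q=0$ for $a\le b$. For a shock $a>b$ with speed $\sigma$,
$$r=(a-b)\beta_\sigma,\qquad q=\int_b^a(\beta_\sigma-\beta_{f'(v)})\,dv.$$
Since $\|\beta_\lambda-\beta_{\lambda'}\|_{L^2}\le|\lambda-\lambda'|^{1/2}$, the map $q:\mathcal U^2\to L^2(0,1)$ is continuous, with norm at most $K|a-b|^{3/2}$.

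The proof rests on two propositions. The first replaces the error by a martingale, and the second identifies the contribution of the jumps to its variance.

**Proposition B.1.** *Let $\varphi$ be Lipschitz with compact support, let $\chi$ be given by (A.4), and put $N=\lfloor T/h\rfloor$ and*
$$M_h=h\sum_{n=1}^{N-1}\sum_j\chi(t_n,x_j)\,r(\theta_j^n;u_{j-1}^n,u_j^n).$$
*Then $\mathbb E\big|\int\varphi\,e_h(T)\,dx-M_h\big|=o(\sqrt h)$.*

*Proof.* Let $A(s)=\int\chi(\tilde u_h-u)\,dy$ for $h\le s\le T$. Then $A(h)=O(h)$ and $A(T)=\int\varphi\,e_h(T)\,dx+O(h)$.

On the $j$th cell, $u^{n+1}-\mathcal E_hu^n$ has integral $h\,r(\theta_j^n;u_{j-1}^n,u_j^n)$ and is bounded by $|u_j^n-u_{j-1}^n|$. So the jump of $A$ at $t_{n+1}$ equals the $n$th term of $M_h$, up to $Kh^2/t_n$. These errors sum to $O(h|\log h|)$.

Between grid times, both $\tilde u_h$ and $u$ are weak solutions. By (A.5),
$$|A'(s)|=\Big|\int\chi_y\big(f(\tilde u_h)-f(u)-f'(u)(\tilde u_h-u)\big)dy\Big|\le K\int|\chi_y|\,|\tilde u_h-u|^2\,dy.$$
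Fix $\delta<T/2$. By $|\chi_y|\le K/s$ and (A.6), the expected integral of the right side over $[h,\delta]\cup[T-\delta,T]$ is at most $K\sqrt{h\delta}$, with $K$ independent of $\delta$.

For $\delta\le s\le T-\delta$, the function $\chi_y$ vanishes outside a compact subset of $\mathcal S_T$. The right side is then at most $K\delta^{-1}\omega_h\|\tilde u_h(s)-u(s)\|_1$. By (A.6), (A.10) and the Cauchy–Schwarz inequality, its expectation is $o(\sqrt h)$ uniformly in $s$. Let $h\to0$ and then $\delta\to0$. □

**Proposition B.2.** *Let $g$ be a continuous map from $\mathcal U^2$ to a Hilbert space, with $\|g(a,b)\|\le K|a-b|^{3/2}$. Let $\chi(s,\cdot)$ be continuous and supported in a fixed compact set. Then, with $n=\lfloor s/h\rfloor$,*
$$\sum_j\chi(s,x_j)\,g(u_{j-1}^n,u_j^n)\longrightarrow\sum_{y\in J_s}\chi(s,y)\,g(u(s,y-),u(s,y+))\tag{B.2}$$
*in $\mathbb P\otimes ds$-measure on bounded time intervals.*

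*Proof.* Take a smooth, compactly supported $\psi\ge0$ which is positive on that compact set. Put
$$D_h(s)=\sum_j\psi(x_j)\,d(u_{j-1}^n,u_j^n),\qquad D(s)=\sum_{y\in J_s}\psi(y)\,d(u(s,y-),u(s,y+)).$$
Both are uniformly bounded.

*Step 1: convergence of the means.* Let $\zeta\ge0$ be smooth with compact support in $(0,\infty)$. Test (H4) against $\zeta(s)\psi(y)$, both for $u$ and for $\tilde u_h$ on each time step. For $\tilde u_h$ there are additional terms
$$\tfrac12\zeta(t_{n+1})\int\psi\,\big((u^{n+1})^2-(\mathcal E_hu^n)^2\big)\,dy .$$
These would have conditional mean zero if $\psi$ were constant on cells, so their means are $O(h^2)$. The shocks of $\tilde u_h$ are the downward jumps of $u^n$, moved by at most $h$. With (A.6) we obtain
$$\mathbb E\int\zeta D_h\,ds\longrightarrow\int\zeta D\,ds.\tag{B.3}$$

*Step 2: a pathwise upper bound.* Work along a fast sequence, on the almost sure event described before (U), and fix $s>0$. List the jumps of $u_h(s)$ in the support of $\psi$ by decreasing size, adding trivial jumps if needed. The $i$th has size at most $V/i$.

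Along a subsequence, the position and the left and right states of the $i$th jump converge to $y^i,a^i,b^i$, for every $i$. The jumps with index larger than $k$ contribute at most $Kk^{-1/2}$ to $D_h(s)$ and to the left side of (B.2). These two sums therefore converge to
$$\sum_i\psi(y^i)\,d(a^i,b^i)\qquad\text{and}\qquad\sum_i\chi(s,y^i)\,g(a^i,b^i).$$

By (A.9), $b^i\le a^i$. By (U), $[b^i,a^i]\subset[u(s,y^i+),u(s,y^i-)]$. Suppose that $y^i=y^{i'}$ and that the $i$th jump lies to the left of the $i'$th infinitely often. Then (A.9) gives $a^{i'}\le b^i$. So the intervals attached to one point $y$ have disjoint interiors.

Strict convexity of $f$ now yields
$$\sum_{i:\,y^i=y}d(a^i,b^i)\le d(u(s,y-),u(s,y+)).$$
For $y\in J_s$, equality holds only if there is exactly one nondegenerate interval and it is the whole jump. Hence $\limsup D_h(s)\le D(s)$. Moreover, (B.2) holds along any subsequence on which $D_h(s)\to D(s)$.

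*Step 3: conclusion.* Dominated convergence gives $\mathbb E\int\zeta(D_h-D)^+ds\to0$. Together with (B.3), this shows that $\mathbb E\int\zeta|D_h-D|\,ds\to0$. Along a further subsequence $D_h\to D$ almost everywhere, and Step 2 applies. □

*Proof of Theorem 3.1.* Assume first that the $\varphi_i$ are Lipschitz with compact support. By the Cramér–Wold device it suffices to treat the sum over $i$. By Proposition B.1 we may replace this sum by the martingale $M_h$ built from
$$\chi(s,y)=\sum_i1_{\{s<T_i\}}\varphi_i(X_{s,T_i}(y)).$$
The increments of $h^{-1/2}M_h$ are $O(\sqrt h)$. By the martingale central limit theorem (Hall and Heyde, 1980, Corollary 3.1), it remains to show that the sum of their conditional variances converges in probability to the right constant.

*Rule (I).* Up to $o(1)$, this sum is
$$\int\sum_j\chi(s,x_j)^2\,\|r(\cdot\,;u_{j-1}^n,u_j^n)\|_{L^2}^2\,ds,\qquad n=\lfloor s/h\rfloor .$$
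By Proposition B.2 and bounded convergence, it tends to $\int\sum_{y\in J_s}\chi^2[u]^2\lambda(1-\lambda)\,ds$. By (A.3), this is the variance of $\sum_i\mu_{T_i}(\varphi_i)$ as given by (3.2).

*Rule (C).* Up to $o(1)$, the sum is $\int\|\Psi_h(s,\cdot)\|_{L^2}^2\,ds$, where
$$\Psi_h(s,\theta)=\sum_j\chi(s,x_j)\,r(\theta;u_{j-1}^n,u_j^n)=\int\chi_y\,G_\theta(u_h(s))\,dy+\sum_j\chi(s,x_j)\,q(\theta;u_{j-1}^n,u_j^n)$$
by (B.1). The function $\Psi_h$ is uniformly bounded. The integral converges uniformly in $\theta$ by (A.6), because $G_\theta$ is 1-Lipschitz. The last sum converges by Proposition B.2.

The chain rule for functions of bounded variation (Ambrosio, Fusco and Pallara, 2000, Section 3.10) gives
$$\beta_{\lambda(s,\cdot)}(\theta)\,Du(s)=D(G_\theta\circ u(s))-\sum_{y\in J_s}q(\theta;u(s,y-),u(s,y+))\,\delta_y.\tag{B.4}$$
The kink of $G_\theta$ is harmless, since $\widetilde Du(s)$ does not charge level sets of $u(s)$. The limiting variance is therefore that of
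$$-\iint\Big(\int\chi(s,y)\,\beta_{\lambda(s,y)}(\theta)\,Du(s,dy)\Big)W(ds,d\theta).\tag{B.5}$$

To identify (B.5), push (B.4) forward under $X_{s,T}$. For $x\notin J_T$, the preimage of $(-\infty,x]$ is $(-\infty,y]$, where $u(s,y)=u(T,x)$. Hence $D(G_\theta\circ u(s))$ is mapped to $D(G_\theta\circ u(T))$. By (A.3), the atoms in (B.4) are mapped into $J_T$. The image of (B.4) is thus
$$\beta_{f'(u(T))}(\theta)\,\widetilde Du(T)+\sum_{x\in J_T}g_{T,x}(s,\theta)\,\delta_x .$$
By the stochastic Fubini theorem, (B.5) equals $\sum_i\mu_{T_i}(\varphi_i)$ as given by (3.1).

*Finiteness and general test functions.* So far the series over $J_T$ converge in $L^2$. For a finite set $H\subset J_T$, choose Lipschitz bumps $0\le\varphi_x\le1$ with $\varphi_x(x)=1$ and disjoint supports. The convergence just proved and (A.6) give
$$\sum_{x\in H}\mathbb E|\mu_T(\varphi_x)|\le KV\sqrt T .$$
Shrinking the supports and then enlarging $H$ yields $\sum_{x\in J_T}\mathbb E|m_{T,x}|\le KV\sqrt T$. Thus $\mathbb E|\mu_T|(\mathbb R)<\infty$.

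Bounded continuous test functions follow by locally uniform approximation, using (A.6) and (A.8). The moments converge by (A.6). □

## C Proofs of Theorem 4.1 and Corollary 4.2

From now on we use rule (C). For a finite signed measure $\nu$, or an integrable function, and for $\varphi\ge0$, define the cancellation
$$\Delta(\nu,\varphi)=\int\varphi\,d|\nu|-\Big|\int\varphi\,d\nu\Big| .$$
It is 2-Lipschitz in $\nu$ for the norm $\int\varphi\,d|\nu|$. We use the following fact.

**(P)** For fixed $\nu$ and families $\varphi_i\ge0$ with $\sum_i\varphi_i\le1$, the sum $\sum_i\Delta(\nu,\varphi_i)$ tends to zero as the largest diameter of the supports tends to zero.

This follows by approximating the sign of $\nu$ in $L^1(|\nu|)$ by a uniformly continuous function.

We show that $e_h$ has little cancellation, first away from large shocks and then near them.

**Proposition C.1.** *Let $T>0$ and $0<\varepsilon<T^2$. Let $\varphi_1,\dots,\varphi_k\ge0$ be Lipschitz, with $\sum_i\varphi_i\le1$. Suppose that $\varphi_i$ is supported in an interval $[a_i,b_i]$ of length at most $\varepsilon$, on which $|f'(u(T,x\pm))-\lambda_i|\le\varepsilon$ for some $\lambda_i\in(0,1)$. Then there are random variables $Y^i$ with $\mathbb E(Y^i)^2\le hT$ such that*
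$$\limsup_{h\to0}h^{-1/2}\sum_i\mathbb E\int\varphi_i(x)\,|u_h(T,x)-u(T,x-Y^i)|\,dx\le K\varepsilon^{1/4},\tag{C.1}$$
*where $K$ depends only on $f$, $V$ and $T$.*

*Proof.* Put $\delta=\sqrt\varepsilon$, $\gamma=(1+3T)\sqrt\varepsilon$ and $\eta=\sqrt{\gamma h}$. Let $n_0=\lceil\delta/h\rceil$ and $N=\lfloor T/h\rfloor$. Define $\chi_i$ from $\varphi_i$ by (A.4), so that $\sum_i\chi_i\le1$. We apply Lemma A.1 with $\chi_i$ and $\lambda_i$, and write $Y_n^i$ and $w_i$ for the corresponding shift and solution. Doob's inequality gives $\mathbb E\max_n(Y_n^i)^2\le Kh$. We sum over $i$ and bound the five terms of the lemma.

The initial terms sum to at most $K\sqrt{h(\delta+h)}$, by (A.6). The terms with $|Du|$ sum to at most $2V\sqrt{\gamma h}$. The last terms are $O(h)$.

By (A.5),
$$|Q_z|\le K|\partial_y\chi_i|\,|w_i-u^z|\,\big(|w_i-u|+|u^z-u|\big).$$
Also $\mathbb E\|w_i-u^z\|_1^2=O(h)$, uniformly for $|z|\le\eta$ and $t\le T$. For $\delta'>0$, the contribution of $[t_{n_0},T-\delta']$ is therefore $o(\sqrt h)$ by (A.10). That of $[T-\delta',T]$ is $O(\delta'\sqrt h)$. Since $\delta'$ is arbitrary, the terms with $Q_z$ are $o(\sqrt h)$.

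It remains to treat the terms with $\ell_j^n$. For $\delta\le s\le T$, the function $\chi_i(s,\cdot)$ is supported in
$$[\,y_-(s;T,a_i),\ y_+(s;T,b_i)\,].$$
This interval has length at most $(1+2T)\varepsilon$, and $u(s)$ takes the values $u(T,a_i-)$ and $u(T,b_i+)$ at its ends. By (H3), throughout the interval,
$$|f'(u(s,y\pm))-\lambda_i|\le\varepsilon+(1+2T)\varepsilon/\delta\le\gamma .$$
By (U) and compactness, the following holds with probability tending to one: $\ell_j^n\le2\gamma|u_j^n-u_{j-1}^n|$ whenever $\chi_i(t_n,x_j-Y_n^i)>0$. Furthermore,
$$\sum_i\chi_i(t_n,x_j-Y_n^i)\le1+L\sum_i|Y_n^i| ,$$
where $L$ is a common Lipschitz constant. These terms therefore sum to at most
$$\frac{Kh^2}{\eta}\cdot\frac Th\,\big(2\gamma V+o(1)\big)\le K\sqrt{\gamma h}+o(\sqrt h).$$

Put $Y^i=Y_N^i$. Replacing $t_N$ by $T$ costs $O(h)$. Changing the variable $x$ to $x-Y^i$, and then replacing $\varphi_i(x-Y^i)$ by $\varphi_i(x)$, costs $O(h)$ in expectation. This proves (C.1). □

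For Lipschitz $\varphi\ge0$ and $y\in\mathbb R$,
$$\int\varphi\,|u(T,x-y)-u(T,x)|\,dx\le|y|\int\varphi\,d|Du(T)|+O(y^2),$$
$$\int\varphi\,\big(u(T,x-y)-u(T,x)\big)\,dx=-y\int\varphi\,dDu(T)+O(y^2).$$
Proposition C.1 therefore implies
$$\limsup_{h\to0}h^{-1/2}\sum_i\mathbb E\,\Delta(e_h(T),\varphi_i)\le\sqrt T\sum_i\Delta(Du(T),\varphi_i)+K\varepsilon^{1/4}.\tag{C.2}$$
Applied to a single bump at a point $y\notin J_T$, where $\varepsilon$ can be taken arbitrarily small, it also gives
$$\lim_{\rho\to0}\limsup_{h\to0}h^{-1/2}\,\mathbb E\int_{y-\rho}^{y+\rho}|e_h(T)|\,dx=0.\tag{C.3}$$
Neither statement requires $T$ to be regular.

**Proposition C.2.** *Let $T$ be regular, $x^*\in J_T$ and $\alpha>0$. There is $r>0$ such that every $0\le\varphi\le1$ supported in $[x^*-r,x^*+r]$ satisfies*
$$\limsup_{h\to0}h^{-1/2}\,\mathbb E\,\Delta(e_h(T),\varphi)\le\alpha .$$

*Proof.* Fix $\tau\in(0,T)$ and put $v=\mathcal E_{T-\tau}u_h(\tau)$. By (H2), problem (A.2) with $s=\tau$ and $x=x^*$ has exactly two minimizers $y_-<y_+$, and $u(\tau)$ is continuous at both. Let $B_\pm=[y_\pm-\rho,y_\pm+\rho]$, with $\rho$ so small that these intervals are disjoint.

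Suitable primitives of $u_h(\tau)$ and $u(\tau)$ differ by at most $\|e_h(\tau)\|_1$. By compactness there are $r,\zeta>0$ with the following property. If $\|e_h(\tau)\|_1\le\zeta$ and $|x-x^*|\le r$, then all minimizers at $x$, both for $v$ and for $u(T)$, lie in $B_-\cup B_+$.

Assume that $\|e_h(\tau)\|_1\le\zeta$. Minimizers are monotone in $x$. So those for $v$ pass from $B_-$ to $B_+$ at some $x_h^*\in[x^*-r,x^*+r]$, and those for $u(T)$ do so at $x^*$. Between $x^*$ and $x_h^*$, the difference $v-u(T)$ has constant sign.

On $(x^*-r,\,x^*\wedge x_h^*)$, both solutions have their minimizers in $B_-$. Replace both data at time $\tau$ by $\min\mathcal U$ to the left of $B_-$ and by $\max\mathcal U$ to its right. This keeps the primitives fixed on $B_-$ and does not lower them elsewhere. Hence it changes neither solution on the interval in question. By $L^1$ contraction, the integral of $|v-u(T)|$ over that interval is at most $\int_{B_-}|e_h(\tau)|$. The same argument applies on the right, with $B_+$. Thus
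$$\Delta(v-u(T),\varphi)\le2\int_{B_-\cup B_+}|e_h(\tau)|\,dx .$$

The event $\{\|e_h(\tau)\|_1>\zeta\}$ contributes at most $\zeta^{-1}\mathbb E\|e_h(\tau)\|_1^2=O(h)$ to the expectation. With (A.7), we obtain
$$\limsup_{h\to0}h^{-1/2}\,\mathbb E\,\Delta(e_h(T),\varphi)\le KV\sqrt{T-\tau}+2\limsup_{h\to0}h^{-1/2}\,\mathbb E\int_{B_-\cup B_+}|e_h(\tau)|\,dx .$$
Choose $\tau$ close to $T$. Then choose $\rho$ small, using (C.3) at time $\tau$. □

*Proof of Theorem 4.1.* Suppose that $(T,x)$ has three minimizers $z_1<z_2<z_3$ at time zero. Choose rationals $p\in(z_1,z_2)$ and $p'\in(z_2,z_3)$. Interior points of the segment from $(0,z_2)$ to $(T,x)$ have $z_2$ as their only minimizer. By monotonicity, no point at an earlier time has minimizers both below $p$ and above $p'$. So the pair $(p,p')$ determines $T$, and only countably many times are not regular.

Now let $T$ be regular. Fix a large $r_0$ and a small $\varepsilon$. The set $H$ of points where $f'(u(T))$ jumps by more than $\varepsilon/2$ is finite. For each $x\in H$ take a Lipschitz bump, equal to one near $x$, with support as small as Proposition C.2 requires for $\alpha=\varepsilon/\#H$.

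Every point outside $H$ has a neighbourhood on which $f'(u(T))$ oscillates by at most $\varepsilon$. We may therefore complete the bumps to a finite family $(\varphi_i)$ with $\sum_i\varphi_i\le1$ and equality on $[-r_0,r_0]$, whose additional members satisfy the hypotheses of Proposition C.1. All supports can be taken arbitrarily small.

We have
$$0\le\|e_h(T)\|_1-\sum_i\Big|\int\varphi_i\,e_h(T)\,dx\Big|\le\int_{|x|>r_0}|e_h(T)|\,dx+\sum_i\Delta(e_h(T),\varphi_i).$$
Apply (A.8), (C.2), (P) and Proposition C.2. They show that the upper limit of $h^{-1/2}$ times the expected right side is as small as we please, for suitable $r_0$, $\varepsilon$ and supports. By (P) and dominated convergence, the same choice can make
$$\mathbb E\Big(|\mu_T|(\mathbb R)-\sum_i|\mu_T(\varphi_i)|\Big)$$
arbitrarily small.

For each fixed family, Theorem 3.1 gives
$$h^{-1/2}\sum_i\Big|\int\varphi_i\,e_h(T)\,dx\Big|\longrightarrow\sum_i|\mu_T(\varphi_i)|$$
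in law. The asserted convergence follows from the approximation theorem for weak limits (Billingsley, 1999, Theorem 3.2). The moments converge by (A.6). Taking the expected total variation of (3.1) gives (4.1). □

*Proof of Corollary 4.2.* For every $T>0$, Theorem 3.1 and (P) give
$$\liminf_{h\to0}h^{-1/2}\,\mathbb E\|e_h(T)\|_1\ge\mathbb E|\mu_T|(\mathbb R),$$
and the right side equals the right side of (4.1).

If $u(T)$ were constant, the minimizer in (A.2) with $s=0$ would be a fixed translate of $x$. A primitive of $u_0$ would then be affine, and $u_0$ would be constant. So $Du(T)\neq0$.

If $\widetilde Du(T)\ne0$, the integral in (4.1) is positive. Otherwise take $x\in J_T$. For $0<s<T$, the function $g_{T,x}(s,\cdot)$ is constant on $(0,\min f')$ and on $(\max f',1)$. The two constants differ by $Du(s)(\Gamma_s(T,x))=[u](T,x)\neq0$. Hence $\|g_{T,x}\|_{L^2}>0$. □

## References

Ambrosio, L., Fusco, N. and Pallara, D. (2000). *Functions of Bounded Variation and Free Discontinuity Problems*. Oxford University Press.

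Billingsley, P. (1999). *Convergence of Probability Measures*, 2nd ed. Wiley.

Bouchut, F. and James, F. (1998). One-dimensional transport equations with discontinuous coefficients. *Nonlinear Anal.* 32, 891–933.

Bressan, A. and Marson, A. (1998). Error bounds for a deterministic version of the Glimm scheme. *Arch. Rational Mech. Anal.* 142, 155–176.

Chorin, A. J. (1976). Random choice solution of hyperbolic systems. *J. Comput. Phys.* 22, 517–533.

Dafermos, C. M. (2016). *Hyperbolic Conservation Laws in Continuum Physics*, 4th ed. Springer.

Evans, L. C. (2010). *Partial Differential Equations*, 2nd ed. American Mathematical Society.

Ferrari, P. A. and Fontes, L. R. G. (1994). Shock fluctuations in the asymmetric simple exclusion process. *Probab. Theory Related Fields* 99, 305–319.

Glimm, J. (1965). Solutions in the large for nonlinear hyperbolic systems of equations. *Comm. Pure Appl. Math.* 18, 697–715.

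Glimm, J. and Lax, P. D. (1970). Decay of solutions of systems of nonlinear hyperbolic conservation laws. *Mem. Amer. Math. Soc.* 101.

Hall, P. and Heyde, C. C. (1980). *Martingale Limit Theory and Its Application*. Academic Press.

Hoff, D. and Smoller, J. (1985). Error bounds for Glimm difference approximations for scalar conservation laws. *Trans. Amer. Math. Soc.* 289, 611–642.

Kuznetsov, N. N. (1976). Accuracy of some approximate methods for computing the weak solutions of a first-order quasi-linear equation. *USSR Comput. Math. Math. Phys.* 16, 105–119.

Laforest, M. (2008). An a posteriori error estimate for Glimm's scheme. In *Hyperbolic Problems: Theory, Numerics, Applications*. Springer.

Liu, T.-P. (1977). The deterministic version of the Glimm scheme. *Comm. Math. Phys.* 57, 135–148.

Lucier, B. J. (1985). Error bounds for the methods of Glimm, Godunov and LeVeque. *SIAM J. Numer. Anal.* 22, 1074–1081.

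Nessyahu, H. and Tadmor, E. (1992). The convergence rate of approximate solutions for nonlinear scalar conservation laws. *SIAM J. Numer. Anal.* 29, 1505–1519.

Rezakhanlou, F. (2002). A central limit theorem for the asymmetric simple exclusion process. *Ann. Inst. H. Poincaré Probab. Statist.* 38, 437–464.

Tadmor, E. (1991). Local error estimates for discontinuous solutions of nonlinear hyperbolic equations. *SIAM J. Numer. Anal.* 28, 891–906.
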